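\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cs}{\mathbb C^{\times}}
\newcommand{\F}{\mathcal F}
\newcommand{\qaa}{U_q(\widehat{\mathfrak g})}
\newcommand{\qta}{U_q(\widehat{\widehat{\mathfrak g}})}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Quantum vertex operators and tensor powers]
{Quantum vertex representations via characters of tensor powers}
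\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Frenkel, Jing and Wang that the
quantum toroidal and quantum affine algebras of $ADE$ type act on Fock
spaces built from the wreath products of a finite subgroup of $SU_2$.
The relations are checked on characters of tensor powers, where each
vertex operator acts by a scalar and a shift. The Serre relations reduce
to the vanishing of a determinant with dependent columns.
\end{abstract}

\maketitle

\section{Introduction}

Building on \cite{W}, Frenkel, Jing and Wang \cite{FJW1} obtained the
basic representation of an affine Lie algebra of $ADE$ type from the
wreath products $\G_n$ of a finite subgroup $\G$ of $SU_2$. In
\cite{FJW2} they deformed this construction by means of a factor $\Cs$
with natural character $q$. Their main result
\cite[Theorem 8.5 and Corollary 8.7]{FJW2} states that vertex operators
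defined by induction and restriction give a representation of the
quantum toroidal algebra $\qta$, and on a subspace the basic
representation of the quantum affine algebra $\qaa$.

The purpose of this paper is to give a simpler proof. The known proof has
two stages. The first builds a bosonic Fock space with a bilinear form,
shows that the characteristic map onto it is an isometry of Hopf algebras,
and so converts the group theoretic operators into exponentials of bosons.
The second checks the relations for these exponentials by the calculus of
normal ordered products, for which \cite{FJW2} refers to \cite{FJ} and
related papers (see also \cite{Sa,J}). We need no second Fock space,
characteristic map, Hopf structure or normal ordering. Two observations
take their place.

The first is that it pays to enlarge $\Cs$ to a torus $T$, so that the
formal variables become characters just as $q$ is. For a virtual character
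$D$ of $\G\times T$, let $\eta(D)$ be the sum of the characters of its
tensor powers. A tensor power restricts to a product of tensor powers, so
$\eta(D)$ is an eigenvector of every restriction operator. The induction
half of a vertex operator just adds a term to $D$. Thus each vertex
operator acts by a scalar and a shift of $D$. The coefficients of the
series $\eta(D)$ span the representation ring, so every relation can be
read off from these scalars.

The second is that the scalar in a Serre relation is a multiple of a
determinant, and that the quadratic relation is a linear dependence among
its columns. This treats all values of the Cartan integer at once, and no
denominators have to be cleared.

Several ingredients come from earlier work. The series $\eta(D)$ are the
Cauchy kernels of symmetric function theory \cite{M}, or coherent states,
and our way of computing with them is the usual plethystic one; see
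\cite{OSW} for its use with the vertex representation in type $A$, and
\cite{E} for similar computations with class functions. The scalars we
find are the contraction functions of \cite{FJ}, and the delta function
step is the standard one. Our determinant is modelled on the one for
Macdonald's difference operators \cite[VI.3]{M}. Its use for the Serre
relations appears to be new. Other treatments of these relations go
through a combinatorial identity of Jing \cite{J,T,DJ} or through
integrability \cite{N}.

The statement in \cite{FJW2} needs two comments. Its normalizations vary
between sections, and Remark \ref{R:norm} reconciles them. For
$\G=\Z/2\Z$ the toroidal relations printed there do not hold, and we prove
corrected ones (Remark \ref{R:A1}). The separate two-parameter variant in
type $A$ is not considered here.

The plan is as follows. In Sect.~\ref{S:wreath} we introduce the characters
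$\eta(D)$. In Sect.~\ref{S:vertex} we compute the action of the vertex
operators on them. In Sect.~\ref{S:det} we prove the determinant identity.
In Sect.~\ref{S:ade} we deduce the representations of $\qta$ and $\qaa$.

\section{Wreath products and tensor powers}\label{S:wreath}

\subsection{The wreath product $\G_n$}
Let $\G$ be a finite group with irreducible characters
$\g_0=1,\g_1,\dots,\g_r$, and let $Q=\bigoplus_i\Z\g_i$. We work over
$K=\mathbb C(q^{1/2})$ and write $R(G)$ for the space of $K$-valued class
functions on a finite group $G$.

Let $x=(g,\tau)$ be an element of $\G_n=\G^n\rtimes S_n$. A cycle
$(i_1\cdots i_\ell)$ of $\tau$ has a length $\ell$ and a cycle product
$g_{i_\ell}\cdots g_{i_1}$, whose conjugacy class $c$ is well defined. We
call it a cycle $(\ell,c)$ of $x$. Two elements of $\G_n$ are conjugate
exactly when they have the same multiset of cycles
\cite[I, Appendix B]{M}.

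Induction makes $R=\bigoplus_{n\ge0}R(\G_n)$ a commutative algebra. We view
its elements as functions on the disjoint union of the $\G_n$. The cosets
of $\G_m\times\G_n$ in $\G_{m+n}$ correspond to subsets of size $m$, so the
formula for an induced character reads
\begin{equation}\label{E:ind}
(f\cdot h)(x)=\sum_S f(x_S)\,h(x_{S'}).
\end{equation}
Here $S$ runs over the subsets of the set of cycles of $x$, $S'$ is its
complement, and $x_S$ is the part of $x$ formed by the cycles in $S$.

For $\g\in R(\G)$ let $\s_n(\g)\in R(\G_n)$ take the value $n\g(c)$ on
elements with a single cycle $(n,c)$, and $0$ elsewhere.

\subsection{The characters $\eta(D)$}
Consider finite sums $D=\sum_y yD_y$, where $D_y\in Q$ and $y$ runs over
Laurent monomials in $q^{1/2}$ and some formal variables. These are the
virtual characters of the product of $\G$ with a torus. Put
$D^{(\ell)}=\sum_y y^\ell D_y$ and define
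\[
\eta_n(D)(x)=\prod_{\text{cycles }(\ell,c)\text{ of }x}D^{(\ell)}(c)
\quad(x\in\G_n),\qquad \eta(D)=\sum_{n\ge0}\eta_n(D).
\]
If $\g$ is the character of a $\G$-module $V$, then $\eta_n(\g)$ is the
character of $V^{\otimes n}$ \cite[I, Appendix B]{M}, and
$(-1)^n\eta_n(-\g)$ is its twist by the sign of $S_n$.

Call $D$ \emph{linear} if each of its monomials is one variable times a
power of $q^{1/2}$. In that case $\eta(D)$ is a formal power series with
coefficients in $R$, and operators on $R$ act on it coefficientwise.

\subsection{The weighted form and restriction}
Fix a virtual character $\xi\in Q[q,q^{-1}]$ of $\G\times\Cs$. As in
\cite{FJW2}, set
\[
\langle f,h\rangle_\xi=\frac1{|\G_n|}\sum_{x\in\G_n}
\eta_n(\xi)(x)f(x)h(x^{-1}),\qquad f,h\in R(\G_n),
\]
with different degrees orthogonal. For $f\in R(\G_n)$, the operator
$f^\perp\colon R(\G_m)\to R(\G_{m-n})$ restricts to $\G_n\times\G_{m-n}$
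and applies $\langle f,\cdot\rangle_\xi$ to the first factor. It is zero if
$m<n$.

Let $A_{ij}(q)=\langle\g_i,\g_j\rangle_\xi\in\Z[q,q^{-1}]$. Define
$\la_{i,n}(D)$, additive in $D$, and $p_i(D)$ by
\[
\la_{i,n}(y\g_j)=A_{ij}(q^n)\,y^n,\qquad
p_i(D)=\exp\Bigl(-\sum_{n\ge1}\frac{\la_{i,n}(D)}n\Bigr).
\]
Thus $p_i(D+D')=p_i(D)p_i(D')$.

\begin{lemma}\label{L:eta}
\textup{(a)} $\eta(D)=\exp\bigl(\sum_{n\ge1}\s_n(D^{(n)})/n\bigr)$.
Hence $\eta(D+D')=\eta(D)\cdot\eta(D')$.

\textup{(b)} The coefficients of the series $\eta(D)$, with $D$ linear,
span $R$.

\textup{(c)} For linear $D$ and a monomial $y$,
\[
\s_n(\g_i)^\perp\eta(D)=\la_{i,n}(D)\,\eta(D),\qquad
\eta(\mp y\g_i)^\perp\eta(D)=p_i(yD)^{\pm1}\eta(D).
\]
\end{lemma}

\begin{proof}
(a) The exponent is supported on single cycles and equals $D^{(\ell)}(c)$
on a cycle $(\ell,c)$. By \eqref{E:ind}, its $k$-th power equals
$k!\,\eta(D)$ on elements with $k$ cycles and vanishes elsewhere.

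(b) Let $1_c$ be the indicator function of $c$. By \eqref{E:ind}, the
product $\prod_a\s_{\ell_a}(1_{c_a})$ is a nonzero multiple of the
indicator function of the class with cycles $(\ell_a,c_a)$. So the
$\s_n(\g_i)$ generate $R$, and by (a) so do the $\eta_n(\g_i)$. The
products of the latter are the coefficients of the series
$\eta(y_1\g_{i_1}+\dots+y_N\g_{i_N})$, with $y_1,\dots,y_N$ distinct
variables.

(c) By definition $\eta(D)(x\times x')=\eta(D)(x)\,\eta(D)(x')$. Therefore
\[
f^\perp\eta(D)=\langle f,\eta(D)\rangle_\xi\;\eta(D).
\]
The function $\eta(\xi)$ factors in the same way, so Frobenius reciprocity
shows that $f\mapsto\langle f,\eta(D)\rangle_\xi$ is an algebra
homomorphism. By (a) it remains to evaluate it on $\s_n(\g_i)$. The
elements with a single cycle form a fraction $1/n$ of $\G_n$, and their
cycle products are equidistributed in $\G$. Hence
\[
\langle\s_n(\g_i),\eta(D)\rangle_\xi
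=\frac1{|\G|}\sum_{g\in\G}\xi^{(n)}(g)\g_i(g)D^{(n)}(g^{-1})
=\la_{i,n}(D).\qedhere
\]
\end{proof}

\section{Quantum vertex operators and the characters $\eta(D)$}
\label{S:vertex}

\subsection{The quantum McKay weight}
From now on $\G$ is a nontrivial finite subgroup of $SU_2$, $\pi$ is the
character of its action on $\mathbb C^2$, and $\xi=(q+q^{-1})\g_0-\pi$.
By McKay's theorem \cite{Mc}, the numbers $a_{ij}=A_{ij}(1)$ form the
Cartan matrix of an affine Lie algebra $\widehat{\mathfrak g}$ of $ADE$
type, with $0$ as the extending node. Thus
\begin{equation}\label{E:cartan}
A_{ii}(q)=q+q^{-1},\qquad A_{ij}(q)=a_{ij}=a_{ji}\le0\quad(i\ne j).
\end{equation}
Give $Q$ the form $(\g_i|\g_j)=a_{ij}$. Let $\ep\colon Q\times Q\to\{\pm1\}$
be bimultiplicative, with $\ep(\g_i,\g_i)=1$ and
$\ep(\g_i,\g_j)=(-1)^{a_{ij}}\ep(\g_j,\g_i)$.

\subsection{Vertex operators}
The Fock space is $\F=R\otimes K[Q]$. On its second factor we have the
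operators $e^\g\colon e^\beta\mapsto\ep(\g,\beta)e^{\g+\beta}$ and
$\partial_\g\colon e^\beta\mapsto(\g|\beta)e^\beta$. Elements of $R$ act on
the first factor by multiplication. The series $H_+,E_+,H_-,E_-$ of
\cite{FJW2} are $\eta(z\g)$, $\eta(-z\g)$, $\eta(z^{-1}\g)^\perp$,
$\eta(-z^{-1}\g)^\perp$. For $\g\in\{\pm\g_i\}$ and $k\in\Z$, the vertex
operators $Y^\pm(\g,k,z)=\sum_nY_n^\pm(\g,k)z^{-n-1}$ are
\begin{equation}\label{E:Y}
Y^\pm(\g,k,z)=\eta(\pm q^{\pm k/2}z\g)\;
\eta(\mp q^{\pm k/2}z^{-1}\g)^\perp\;e^{\pm\g}z^{\pm\partial_\g}.
\end{equation}
For $n>0$ let $a_{-n}(\g)=\s_n(\g)$ and $a_n(\g)=\s_n(\g)^\perp$. With
$[n]=(q^n-q^{-n})/(q-q^{-1})$, put
\[
x_i^\pm(z)=Y^\pm(\g_i,-1,z),\qquad a_i(n)=\frac{[n]}na_n(\g_i),\qquad
k_i=q^{\partial_{\g_i}},
\]
\begin{equation}\label{E:psi}
\psi_i^\pm(z)=k_i^{\pm1}
\exp\Bigl(\pm(q-q^{-1})\sum_{n>0}a_i(\pm n)z^{\mp n}\Bigr).
\end{equation}
Let $q^d$ act on $R(\G_n)\otimes e^\beta$ by $q^{-n-(\beta|\beta)/2}$.

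For linear $D$ and $\beta\in Q$, write
$\ket{D,\beta}=\eta(D)\otimes e^\beta$. By Lemma \ref{L:eta}(b), an
identity between operators on $\F$ may be checked on these series. Parts
(a) and (c) of the lemma give, for $s=\pm1$ and $m>0$,
\begin{align}
x_i^s(z)\ket{D,\beta}&=\phi_i^s(z)\,
 \ket{D+sq^{-s/2}z\g_i,\ \beta+s\g_i},\label{E:x}\\
a_i(m)\ket{D,\beta}&=\tfrac{[m]}m\la_{i,m}(D)\,\ket{D,\beta},\label{E:a}\\
\psi_i^+(z)\ket{D,\beta}&=q^{(\g_i|\beta)}
 p_i\bigl((q^{-1}-q)z^{-1}D\bigr)\,\ket{D,\beta},\label{E:psi+}\\
\psi_i^-(z)\ket{D,\beta}&=q^{-(\g_i|\beta)}\,
 \ket{D+(q^{-1}-q)z\g_i,\ \beta},\label{E:psi-}
\end{align}
where the scalar in the first line is
\[
\phi_i^s(z)=\ep(\g_i,\beta)\,z^{s(\g_i|\beta)}\,p_i(q^{-s/2}z^{-1}D)^s .
\]

\subsection{Products of vertex operators}
Put
\[
C_{ii}(z,w)=(z-qw)(z-q^{-1}w),\qquad
C_{ij}(z,w)=\ep(\g_i,\g_j)(z-w)^{a_{ij}}\quad(i\ne j).
\]
Negative powers are expanded in nonnegative powers of the second variable.
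By \eqref{E:cartan} we have
$C_{ij}(z,w)=\ep(\g_i,\g_j)z^{a_{ij}}p_i(z^{-1}w\g_j)$ in all cases.

\begin{proposition}\label{P:prod}
The product $x_{i_1}^{s_1}(z_1)\cdots x_{i_N}^{s_N}(z_N)$ sends
$\ket{D,\beta}$ to
\[
\prod_{k<l}C_{i_ki_l}\bigl(z_k,q^{-(s_k+s_l)/2}z_l\bigr)^{s_ks_l}\cdot V,
\]
where
\[
V=\prod_k\phi_{i_k}^{s_k}(z_k)\;
\Bigl|\,D+\sum_ks_kq^{-s_k/2}z_k\g_{i_k},\ \beta+\sum_ks_k\g_{i_k}\Bigr\rangle
\]
does not depend on the order of the factors.
\end{proposition}

\begin{proof}
Iterate \eqref{E:x}. The scalar $\phi$ is multiplicative in $(D,\beta)$,
and the shift made by the $l$-th factor multiplies the scalar of the $k$-th
factor, $k<l$, by the stated power of $C_{i_ki_l}$.
\end{proof}

Once a monomial in the variables of $D$ is fixed, each homogeneous
component of $V$ is a Laurent polynomial in the $z_k$. So $V$ can be
multiplied by any homogeneous formal series in the $z_k$, including the
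delta functions used below. We call the product over $k<l$ the
\emph{contraction} of the given product of operators.

\section{A determinant identity}\label{S:det}

Let $[n]!=[1]\cdots[n]$ and $\qbin Nb=[N]!/([b]!\,[N-b]!)$. Put $t=q^{-2}$,
$\Delta=\prod_{k<l}(z_k-z_l)$ and $\Delta_t=\prod_{k<l}(z_k-tz_l)$. Write
$\Alt$ for the signed sum over all permutations of the $z_k$. In $b$
variables one has the classical formula \cite[III, (1.4)]{M}
\begin{equation}\label{E:HL}
\Alt\Delta_t=\prod_{k=1}^b\frac{1-t^k}{1-t}\;\Delta
=q^{-b(b-1)/2}\,[b]!\,\Delta .
\end{equation}

\begin{lemma}\label{L:det}
Let $u(z),v(z)$ be formal series in $z^{\pm1}$ over a commutative
$K$-algebra. Suppose that $f(z)u(z)=q^{N-1}f(tz)v(z)$ for a monic
polynomial $f$ of degree $N-1$. Then
\[
\Alt\Bigl(\Delta_t\sum_{b=0}^N(-1)^b\qbin Nb
u(z_1)\cdots u(z_b)\,v(z_{b+1})\cdots v(z_N)\Bigr)=0 .
\]
\end{lemma}

\begin{proof}
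Let $b'=N-b$. In the $b$-th term, antisymmetrize first over
$S_b\times S_{b'}$. By \eqref{E:HL} this replaces $\qbin Nb\Delta_t$ by
\[
[N]!\,q^{-b(b-1)/2-b'(b'-1)/2}\,t^{-b'(b'-1)/2}\,
\Delta(z_1,\dots,z_b,tz_{b+1},\dots,tz_N).
\]
The power of $q$ here is $q^{(N-1)b'-N(N-1)/2}$. Now sum over the cosets of
$S_b\times S_{b'}$ and over $b$. Up to the factor $[N]!\,q^{-N(N-1)/2}$ we
get
\[
\sum_{J\subset\{1,\dots,N\}}\Delta(z^J)\prod_{k\in J}q^{N-1}v(z_k)
\prod_{k\notin J}\bigl(-u(z_k)\bigr),
\]
where $z^J$ is obtained from $(z_1,\dots,z_N)$ by multiplying $z_k$ by $t$
for each $k\in J$. Since $\Delta=\det(z_k^{N-l})$, linearity in the rows
shows that this sum is
\[
\det\Bigl(q^{N-1}(tz_k)^{N-l}v(z_k)-z_k^{N-l}u(z_k)\Bigr)_{1\le k,l\le N}.
\]
The determinant makes sense because the $k$-th row involves only $z_k$.
Add multiples of the other columns to the first so that $z^{N-1}$ becomes
$f(z)$. By hypothesis the first column is then zero.
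\end{proof}

\section{Basic representations from finite subgroups of $SU_2$}\label{S:ade}

\subsection{Quantum toroidal algebras}
Let $\kappa_{ij}(m)=[m]A_{ij}(q^m)/m$, which is even in $m$ and symmetric
in $i,j$. The algebra $\qta$ has generators $x_i^\pm(n)$, $a_i(m)$,
$k_i^{\pm1}$, $q^{\pm d}$ and central $q^{\pm c/2}$, where $0\le i\le r$,
$n\in\Z$ and $m\in\Z\setminus\{0\}$. Put
$x_i^\pm(z)=\sum_nx_i^\pm(n)z^{-n-1}$ and $\delta(z)=\sum_{n\in\Z}z^n$, and
define $\psi_i^\pm(z)$ by \eqref{E:psi}. Each $k_i$ commutes with $k_j$,
$q^d$ and $a_j(m)$, and the other relations are
\begin{gather}
\begin{gathered}
q^da_i(m)q^{-d}=q^ma_i(m),\qquad q^dx_i^\pm(n)q^{-d}=q^nx_i^\pm(n),\\
k_ix_j^\pm(n)k_i^{-1}=q^{\pm a_{ij}}x_j^\pm(n),
\end{gathered}\label{R1}\\
[a_i(m),a_j(n)]=\delta_{m,-n}\,\kappa_{ij}(m)\,
 \frac{q^{mc}-q^{-mc}}{q-q^{-1}},\label{R2}\\
[a_i(m),x_j^\pm(z)]=\pm\kappa_{ij}(m)\,q^{\mp|m|c/2}z^mx_j^\pm(z),\label{R3}\\
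(z-q^{\pm2}w)\,x_i^\pm(z)x_i^\pm(w)=(q^{\pm2}z-w)\,x_i^\pm(w)x_i^\pm(z),
 \label{R4}\\
[x_i^+(z),x_j^-(w)]=\delta_{ij}\,
 \frac{\delta(q^c\frac wz)\psi_i^+(q^{c/2}w)
 -\delta(q^{-c}\frac wz)\psi_i^-(q^{-c/2}w)}{(q-q^{-1})zw},\label{R5}
\end{gather}
together with the following, for $i\ne j$ and $N=1-a_{ij}$:
\begin{equation}\label{R6}
(z-q^{\mp1}w)^{N-1}x_i^\pm(z)x_j^\pm(w)
=(q^{\mp1}z-w)^{N-1}x_j^\pm(w)x_i^\pm(z),
\end{equation}
\begin{multline}\label{R7}
\Sym_{z_1,\dots,z_N}\sum_{b=0}^N(-1)^b\qbin Nb
x_i^\pm(z_1)\cdots x_i^\pm(z_b)\\
\cdot x_j^\pm(w)\,x_i^\pm(z_{b+1})\cdots x_i^\pm(z_N)=0 .
\end{multline}

If $|\G|\ge3$, then $a_{ij}\in\{0,-1\}$ for $i\ne j$, and
$\kappa_{ij}(m)=[a_{ij}m]/m$ for all $i,j$. So this is the algebra of
\cite{GKV,FJW2}. We have supplied the relations for $k_i$ and the factor
$zw$ in \eqref{R5}, which \cite{FJW2} omits. For every $\G$, keeping only
the indices $1,\dots,r$ gives the Drinfeld presentation of $\qaa$.

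\begin{remark}\label{R:A1}
For $\G=\Z/2\Z$ the relations printed in \cite{FJW2} require
$[a_0(1),a_1(-1)]=-(q+q^{-1})$ at level one. The operators give $-2$, as
\cite[Sect.~8.2]{FJW2} itself records, so a correction is unavoidable. Our
presentation differs from the printed one only in $\kappa_{01}$ and in the
squared factors of \eqref{R6}. Both changes agree with the relations of
quantum toroidal $\mathfrak{gl}_2$ at $q_1=q_3=q^{-1}$ \cite{FJMM}. See
\cite{CJKT} for other versions in type $A_1$.
\end{remark}

\subsection{The vertex representations}

\begin{theorem}\label{T:main}
Let $\G$ be a nontrivial finite subgroup of $SU_2$. Either of the
assignments
\[
x_i^\pm(n)\mapsto Y_n^\pm(\g_i,-1),\qquad
x_i^\pm(n)\mapsto Y_n^\mp(-\g_i,1),
\]
together with $a_i(m)\mapsto\frac{[m]}ma_m(\g_i)$, $q^{c/2}\mapsto q^{1/2}$
and the operators $k_i$, $q^d$ of Sect.~\ref{S:vertex}, defines a
representation of $\qta$ on $\F$.
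\end{theorem}

\begin{proof}
By \eqref{E:Y} we have $Y^\mp(-\g,-k,z)=Y^\pm(\g,k,z)$, so it suffices to
treat the first assignment.

\emph{The relations for $k_i$ and $q^d$.} The part of $x_i^\pm(z)$ that
maps $R(\G_n)\otimes e^\beta$ to $R(\G_{n'})\otimes e^{\beta\pm\g_i}$ has
$z$-exponent $n'-n\pm(\g_i|\beta)$. It raises $n+(\beta|\beta)/2$ by this
exponent plus one. This gives the relation between $q^d$ and $x_i^\pm(n)$,
and the others are clear.

\emph{Relations \eqref{R2} and \eqref{R3}.} The $a_i(m)$ with $m<0$ commute
because $R$ is commutative. Those with $m>0$ commute by \eqref{E:a}.
Relation \eqref{R3} for $m>0$ follows from \eqref{E:x}, \eqref{E:a} and the
additivity of $\la_{i,m}$.

For the remaining cases let $y$ be a new variable and let
\[
H=\eta(y\g_j)=\exp\Bigl(\sum_{n>0}a_j(-n)\,y^n/[n]\Bigr).
\]
This operator replaces $D$ by $D+y\g_j$. So \eqref{E:a} and \eqref{E:x}
give
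\begin{align*}
H^{-1}a_i(m)H&=a_i(m)+\kappa_{ij}(m)\,y^m\qquad(m>0),\\
H^{-1}x_i^\pm(z)H&=\exp\Bigl(\mp\sum_{n>0}
 \kappa_{ij}(n)\,q^{\mp n/2}z^{-n}y^n/[n]\Bigr)x_i^\pm(z).
\end{align*}
Differentiate in $y$, using $(H^{-1}LH)'=H^{-1}[L,(\log H)']H$. Comparing
powers of $y$, we obtain $[a_i(m),a_j(-n)]=\delta_{mn}[m]\kappa_{ij}(m)$
and \eqref{R3} for negative modes.

In each remaining relation the terms share the series $V$ of Proposition
\ref{P:prod}, so we compare contractions. In \eqref{R4}, \eqref{R6} and
\eqref{R7} we take the upper sign. The contractions for the lower sign are
obtained by inverting $q$.

\emph{Relation \eqref{R4}.} The contraction of $x_i^+(z)x_i^+(w)$ is
$(z-w)(z-q^{-2}w)$. Its product with $z-q^2w$ is antisymmetric in $z,w$, as
required.

\emph{Relation \eqref{R5}.} For $i\ne j$ both orders have the polynomial
contraction $\ep(\g_i,\g_j)(z-w)^{-a_{ij}}$, so the commutator vanishes.
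For $i=j$ we have $C_{ii}(z,w)^{-1}=(zw)^{-1}\sum_{n>0}[n](w/z)^n$. The two
contractions therefore differ by
\[
\frac1{zw}\sum_{n\in\Z}[n]\Bigl(\frac wz\Bigr)^n
=\frac{\delta(qw/z)-\delta(q^{-1}w/z)}{(q-q^{-1})zw},
\]
and this multiplies
\[
V=\Bigl(\frac zw\Bigr)^{(\g_i|\beta)}
p_i\bigl((q^{-1/2}z^{-1}-q^{1/2}w^{-1})D\bigr)\,
\ket{D+(q^{-1/2}z-q^{1/2}w)\g_i,\ \beta}.
\]
At $z=qw$ the shift of $D$ vanishes, and $V=\psi_i^+(q^{1/2}w)\ket{D,\beta}$
by \eqref{E:psi+}. At $z=q^{-1}w$ the argument of $p_i$ vanishes, and
$V=\psi_i^-(q^{-1/2}w)\ket{D,\beta}$ by \eqref{E:psi-}.

\emph{Relations \eqref{R6} and \eqref{R7}.} The contractions of
$x_i^+(z)x_j^+(w)$ and $x_j^+(w)x_i^+(z)$ are $\ep(\g_i,\g_j)$ times
\[
u(z)=(z-q^{-1}w)^{1-N}\qquad\text{and}\qquad v(z)=(q^{-1}z-w)^{1-N},
\]
expanded in $w/z$ and in $z/w$ respectively. Let
$f(z)=(z-q^{-1}w)^{N-1}$. Then $q^{N-1}f(tz)=(q^{-1}z-w)^{N-1}$, and so
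\[
f(z)u(z)=1=q^{N-1}f(tz)v(z).
\]
This proves \eqref{R6}. It is also the hypothesis of Lemma \ref{L:det},
over $K[w,w^{-1}]$. The $b$-th product in \eqref{R7} has contraction
\[
\ep(\g_i,\g_j)^N\,\Delta\,\Delta_t\,
u(z_1)\cdots u(z_b)\,v(z_{b+1})\cdots v(z_N).
\]
Since $V$ is symmetric and $\Delta$ is antisymmetric in the $z_k$,
relation \eqref{R7} follows from Lemma \ref{L:det}.
\end{proof}

\begin{remark}\label{R:norm}
Formula \eqref{E:Y} uses the normalization displayed just before
\cite[Theorem 8.5]{FJW2}, which includes a shift of $z$. In
\cite[Sect.~7]{FJW2} the operators appear without this shift and with the
opposite sign of $k$. Let $M$ act on $R(\G_n)$ by $q^{n/2}$. In the
notation of that section, $Y^\pm(\g_i,1,z)$ is $Mx_i^\pm(z)M^{-1}$ and
$Y^\mp(-\g_i,-1,z)$ is $M^{-1}x_i^\pm(z)M$. So both unshifted families also
give representations, with $a_i(m)$ multiplied by $q^{-m/2}$ and $q^{m/2}$
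respectively. All the operators preserve the class functions with values in
$\mathbb C[q^{\pm1/2}]$, so the theorem holds over that ring as well.
\end{remark}

Let $\overline R\subset R$ be the subalgebra generated by the $\s_n(\g_i)$
with $i\ge1$. Put $\overline Q=\bigoplus_{i\ge1}\Z\g_i$ and
$\overline\F=\overline R\otimes K[\overline Q]$. The \emph{basic module} of
$\qaa$ is the simple module with $q^c=q$ generated by a vector that is
fixed by $q^d$ and the $k_i$ and killed by $a_i(n+1)$ and $x_i^\pm(n)$ for
all $n\ge0$.

\begin{corollary}
Under either assignment of Theorem \ref{T:main}, with $1\le i\le r$, the
space $\overline\F$ is the basic module of $\qaa$.
\end{corollary}

\begin{proof}
As in Lemma \ref{L:eta}(b), $\overline\F$ is spanned by the coefficients of
the series $\ket{D,\beta}$ in which $\g_0$ does not occur. By \eqref{E:x}
and \eqref{E:a} it is stable under $\qaa$. The same formulas with $D=0$
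show that $1\otimes e^0$ has the required properties.

The matrices $(A_{ij}(q^m))_{i,j\ge1}$ are invertible, since at $q=1$ they
become a Cartan matrix of finite type. By \eqref{R2}, combinations of the
$a_i(m)$ with $m>0$ therefore act on $\overline R$ as the partial
derivatives in its generators. Also the $k_i$ separate the subspaces
$\overline R\otimes e^\beta$. So a nonzero submodule contains some
$1\otimes e^\beta$. By \eqref{E:x}, the lowest coefficient of
$x_i^\pm(z)(1\otimes e^\beta)$ is $1\otimes e^{\beta\pm\g_i}$ up to sign.
Hence the submodule contains $1\otimes e^\beta$ for every
$\beta\in\overline Q$, and applying the $a_i(-m)$ gives all of
$\overline\F$.
\end{proof}

We note finally that the proof of Theorem \ref{T:main} uses the inclusion
of $\G$ in $SU_2$ only through \eqref{E:cartan}. It gives the same relations
for any finite group with a self-dual character $\pi$ such that no $\g_i$
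occurs in $\pi\otimes\g_i$.

\end{document}
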